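\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\enproof}{\hfill $\Box$ \vspace*{1ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\transp}{^{\rm t}}

\title[Quantum Codes for Insertions and Deletions]
{Constructive Quantum Codes of Optimal Redundancy for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edit is the insertion or deletion of a qubit at an unknown position.
The known constructive codes that protect $n$ qubits against $k$ edits
spend at least of the order of $\sqrt{kn}$ redundant qubits.
This work gives a polynomial construction of redundancy $O(k\log(n/k))$,
which is the optimal order for $2\le k\le n/2$. The decoding error is
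below any prescribed inverse polynomial in $n$ when the positions of the
edits are classical. A second polynomial construction has zero error,
even against superpositions of positions. Its redundancy is $O(k\log^4 n)$,
and this is reduced to $O(k\log n)$ for fixed $k$.
\end{abstract}

\maketitle

\section{Introduction\label{ss:intro}}

When synchronization is lost, symbols disappear from a transmitted word or
are added to it. For $n$ classical bits and $k$ such edits, the least
possible redundancy is $\Theta(k\log(n/k))$, and efficient codes of
redundancy $O(k\log n)$ and $O(k\log^2(n/k))$ were given in
\cite{CJLW,Haeupler}.

The quantum problem was introduced by Leahy, Touchette and Yao~\cite{LTY}.
Since then, short codes and permutation-invariant codes have been
found~\cite{HN,Ouyang,BO}, as well as codes of high
rate~\cite{LTY,MH,Hagiwara,SNN}. The latter attach an index or a marker to
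each block of a quantum code, and give up a block for each edit. With
blocks of $b$ qubits, this costs at least of the order of
$n/b+kb\ge\sqrt{kn}$ qubits. As far as we know, no efficient code of
redundancy $o(\sqrt{kn})$ has been given, even for a single deletion.
Yet a general, non-constructive theorem of Knill, Laflamme and
Viola~\cite{KLV} implies that $O(k\log(n/k))$ is enough.

This work closes the gap. The approach resembles Hamada's
construction of conjugate (CSS) codes~\cite{Hamada}, which builds on
\cite{DP}. One does not search a small balanced ensemble for a good member.
One uses all members, and lets a geometric Goppa code absorb what is bad.
In \cite{Hamada}, this avoids an expensive search. Here it is needed for
another reason. A classical encoder such as that of \cite{CJLW} selects,
for each message, a mask that removes repetitions. In a quantum encoder,
the deleted qubits would reveal something about this selection, and the
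message would be dephased. We therefore use all masks in superposition.
Then we prove that the edits leave phase errors on only $O(k)$ short
blocks, and remove these by quotient codes, also as in \cite{Hamada}.

There are two criteria for a quantum code:
(i) small decoding error, and (ii) exact correction.
Under (i) we attain the optimal order for all $k\ge2$. Under (ii) we attain
it for fixed $k\ge 2$, and up to a polylogarithmic factor in general.

The paper is organized as follows. Section~\ref{ss:pre} lists the known
results to be used, and Section~\ref{ss:theme} states the problem.
Section~\ref{ss:ens} shows that almost all masks leave few repetitions, and
Section~\ref{ss:script} relates repetitions to phase errors.
Section~\ref{ss:concat} describes the concatenation, and
Section~\ref{ss:exact} prepares the ingredients for zero error.
The main theorem is in Section~\ref{ss:main}, and
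Section~\ref{ss:sum} contains a summary and remarks.

\section{Preliminaries\label{ss:pre}}

Logarithms are to the base 2, and
$\binom{N}{\le t}=\sum_{j\le t}\binom Nj$. Throughout,
\[
1\le k\le n/2,\qquad \kappa=2k,\qquad L=\lceil\log(n/k)\rceil .
\]
Note that $kL\ge\log n$, and that $\binom{n}{\le ck}=2^{O(kL)}$ for a
constant $c$. A family of quantum codes is called {\em polynomial}\/ if a
deterministic algorithm outputs its encoding and decoding circuits in time
polynomial in $n$. If an injection $f$ and its inverse are computable in
polynomial time, then $\ket{a}\mapsto\ket{f(a)}$ has such a
circuit~\cite{Bennett}. We use this without further mention.

A {\em sketch}\/ for $\kappa$ edits on $\bits^{n'}$ consists of a function
$w(x,\omega)$, where $\omega$ is a uniformly random seed, and a recovery
algorithm. It has failure probability $\eta$ if, for any fixed $x$ and any
fixed $y$ within $\kappa$ edits of $x$, the algorithm finds $x$ from
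$(y,\omega,w(x,\omega))$ with probability at least $1-\eta$.
Its {\em size}\/ is the total length of $\omega$ and $w$.

\begin{proposition}\label{pr:sketch} \cite{CJLW,Haeupler}
For $\kappa\le n'/2$, there are polynomial-time sketches
{\rm (a)} of size $O(\kappa\log^2(n'/\kappa))$ that never fail, and
{\rm (b)} of size $O(\kappa\log(n'/\kappa))$ and failure probability
$n'^{-c}$, for any constant $c$.
\end{proposition}

Part (b) is the randomized scheme of \cite{Haeupler}, whose summary includes
its seed. Repetition and a majority vote give any $c$.
For $\kappa>n'/2$, the word $x$ itself serves as a sketch of size
$O(\kappa)$.

A {\em table}\/ is a binary word divided into {\em cells}\/ of equal length.
Its {\em weight}\/ is the number of nonzero cells. The next lemma is
standard, but we recall how all lengths are obtained.

\begin{lemma}\label{lem:goppa}
For tables of $N$ cells of $b$ bits and any $t\ge1$, we can construct a
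binary matrix $H$ with $O(t(b+\log(2+N/t)))$ rows such that any table $e$ of
weight at most $t$ can be found from $eH\transp$. Construction and decoding
take time polynomial in $Nb$.
\end{lemma}

{\em Proof.}\/
If $t\ge N/2$, take the identity matrix. Otherwise, let $p$ be the least
power of two with $p\ge\max\{16,2N/t\}$. By shortening and interleaving, it
is enough to have a $t$-error-correcting code over $\F_{p^2}$ of length at
least $N$ and redundancy $O(t)$. If $t<p$, a Reed-Solomon code will do.

If $t\ge p$, let $g$ be the least power of two with $g\ge t$, and write
$g=p^i/u$ with $1\le u<p$. The $i$-th field of the Garcia-Stichtenoth
tower~\cite{GS} has genus at most $p^i$, a totally ramified place, and
$p^i(p-1)$ rational places over the completely split ones. Generator
matrices of its one-point codes are computable in polynomial
time~\cite{Shum}. Each step of the tower is elementary abelian of degree
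$p$. Take the fixed field of a subgroup of order $u$ in the last step. It
has $g(p-1)\ge N$ evaluation places, and genus at most $g+1$ by the Hurwitz
formula. For $a<g(p-1)$, its one-point code of degree $a$ consists of the
words of the original code of degree $au$ that are constant on orbits, so it
is found by linear algebra. The dual of the code with $a=2t+3(g+1)$ has
redundancy $O(t)$, and the basic algorithm~\cite{Stichtenoth} corrects $t$
errors.
\enproof

We need two more known results.

\begin{proposition}\label{pr:css}
{\rm (a)} There is a constant $\delta>0$ such that for every $K$, we have a
polynomial binary CSS code of length $M=O(K)$ that encodes at least $K$
qubits and whose decoder corrects arbitrary errors on $\delta M$ qubits
(e.g., \cite{LZ}).

{\rm (b)} \cite{HS} For a constant $\delta>0$ and every $M$, we can construct
in polynomial time a string $\theta_1\cdots\theta_M$ over an alphabet of
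constant size with the following property. If $i_1<\dots<i_r$,
$j_1<\dots<j_r$, $i_h\ne j_h$ and $\theta_{i_h}=\theta_{j_h}$ for all $h$,
then $r\le\delta M/2$.
\end{proposition}

Finally, we note two elementary facts. First, consider words of a fixed
length that begin with $0^a$, end with $1$, and contain $0^a$ nowhere else.
Two occurrences of such words in a string never overlap~\cite{Gilbert}.
Hence, for any set of such words, replacing an occurrence by another word of
the set does not change the positions of the occurrences. Second, a finite
family of intervals has a subfamily with the same union that splits into two
families of disjoint intervals.

\section{Theme\label{ss:theme}}

A {\em pattern}\/ of $k$ edits is a pair $(P,P')$ with $|P|+|P'|\le k$.
Here $P$ is the set of deleted positions of the input, and $P'$ is the set
of inserted positions of the output. A pattern and words $u\in\bits^P$,
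$v\in\bits^{P'}$ specify an {\em edit operator}\/ $E$. If $x|_P=u$, then
$E\ket{x}=\ket{y}$, where $y$ results from deleting the bits in $P$ and
inserting $v$ at $P'$. Otherwise $E\ket{x}=0$. Words of different lengths
are orthogonal.

A {\em $k$-edit channel}\/ is a channel with an isometric extension
\begin{equation}\label{eq:channel}
V=\sum_E E\otimes\ket{\varphi_E},
\end{equation}
where the $\ket{\varphi_E}$ are unnormalized vectors of the environment.
We call it {\em classically located}\/ if
$\ket{\varphi_E}\perp\ket{\varphi_{E'}}$ whenever $E$ and $E'$ have different
patterns. This covers an adversary who knows the code, chooses classical
positions adaptively after examining the qubits removed so far, and inserts
qubits entangled with anything in his possession. The receiver is not told
the positions.

A code has {\em error}\/ $\eta$ for a class of channels if one decoder
restores every pure state of the message and a reference system with
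(squared) fidelity at least $1-\eta$, for all channels in the class.
Its {\em redundancy}\/ is its length minus the number $n$ of message qubits.
Our question is how small the redundancy of a polynomial code can be.
The following limit comes from a familiar argument~\cite{BDSW}.

\begin{proposition}\label{pr:lower}
A code of error at most $1/2$ for classically located $k$-edit channels has
redundancy $r\ge\log\binom{n}{\lfloor k/2\rfloor}-1$. This is $\Omega(kL)$
for $k\ge2$.
\end{proposition}

{\em Proof.}\/
The channel that applies the Pauli operator $Z$ to a uniformly random set of
$\lfloor k/2\rfloor$ qubits belongs to the class. It is simulated by
teleportation through a uniform mixture of $B=\binom{n+r}{\lfloor k/2\rfloor}$
orthogonal maximally entangled states. This mixture is at most $2^{n+r}/B$
times the mixture over all $Z$-errors, which is separable. Local operations
and classical communication preserve separability, and a separable state has
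fidelity at most $2^{-n}$ with $n$ Bell pairs. Hence $1/2\le2^r/B$.
\enproof

\section{Good Words from a Nearly Balanced Ensemble\label{ss:ens}}

Let a word $x\in\bits^{N\ell}$ be divided into $N$ {\em blocks}\/ of $\ell$
bits. A block has an {\em echo}\/ at shift $d\ne0$ if $x_p=x_{p+d}$ for all
its positions $p$. An interval $I$ of at most $12\kappa$ blocks is called
{\em repetitive}\/ if some $h\ge|I|/2$ of its blocks have echoes whose shifts
$d_1,\dots,d_h$, listed from left to right, satisfy
\begin{equation}\label{eq:variation}
|d_1|+|d_2-d_1|+\dots+|d_h-d_{h-1}|\le|I| .
\end{equation}
Let $R(x)$ be the set of blocks that lie in repetitive intervals.
We say that $x$ is {\em good}\/ if $|R(x)|<\kappa$.

For $\alpha\in\F_{2^\mu}$, put $x(\alpha)=\sum_p x_p\alpha^{p-1}$ and
$C^{(\alpha)}=\{x\mid x(\alpha)=0\}$. In a balanced ensemble, all nonzero
words lie in equally many members. The ensemble $\{C^{(\alpha)}\}$ is nearly
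balanced, in that every nonzero word lies in at most a fraction
\[
\varepsilon=N\ell\,2^{-\mu}
\]
of the members. A {\em mask}\/ is the word
$({\rm Tr}\,\beta\alpha^{p-1})_p$ of the dual of $C^{(\alpha)}$, where
$\alpha,\beta\in\F_{2^\mu}$ are uniformly random. This is the sample space
of \cite{AGHP}.

\begin{lemma}\label{lem:good}
The sum of a fixed word and a mask fails to be good with probability at most
\[
32^{13\kappa}\binom{N}{\le13\kappa}\,(2^{-\kappa\ell/8}+\varepsilon).
\]
\end{lemma}

{\em Proof.}\/
Let $x$ be the sum. For $e\ne0$, the mean of $(-1)^{e\cdot x}$ has absolute
value $\Pr[e\in C^{(\alpha)}]\le\varepsilon$. By Fourier expansion, $x$
satisfies a given linear system of rank $r$ with probability at most
$2^{-r}+\varepsilon$.

If $x$ is not good, there are disjoint repetitive intervals of total length
at least $\kappa/2$. Discarding some, we may assume that the total length is
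also at most $13\kappa$. The union and the left ends of the intervals can be
chosen in at most $\binom{N}{\le13\kappa}2^{13\kappa}$ ways. In an interval
$I$, the blocks with echoes can be chosen in at most $2^{|I|}$ ways. By
(\ref{eq:variation}), their shifts can be chosen in at most
$2^h\binom{|I|+h}{h}\le8^{|I|}$ ways.

Each choice imposes an equation $x_p=x_{p+d}$, $d\ne0$, for at least
$\kappa\ell/4$ positions $p$. The graph with these equations as edges has at
least $\kappa\ell/4$ non-isolated vertices. Hence it contains a forest with
at least $\kappa\ell/8$ edges, and the system has at least this rank.
The union bound completes the proof.
\enproof

\section{Edit Scripts and a Closer Look at Phase Errors\label{ss:script}}

Suppose the receiver has coherently computed the sent word $x$ from the
received word $y$. He cannot discard $y$, since it is almost a copy of $x$.
Instead, he will replace $y$ by a description of the edits. We show that
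this description depends on $x$ only weakly.

Consider monotone paths from $(0,0)$ to $(|x|,|y|)$ in the integer grid.
A step $(1,0)$ is a deletion, and a step $(0,1)$ is an insertion.
A diagonal step ending at $(i,j)$ is {\em valid}\/ if $x_i=y_j$, and a path
is valid if all its diagonal steps are. Number the non-diagonal edges of the
grid by $h=1,2,\dots$, and give them cost $1+2^{-h}$. Diagonal edges cost
nothing. Then distinct paths with the same ends have distinct costs, and the
cheaper one has no more edits than the other.

The {\em script}\/ of a valid path is the list of its edits together with
the inserted bits. Given $x$, it determines $y$. Let $\sigma(x,y)$ be the
script of the cheapest valid path, which dynamic programming finds in
polynomial time. For a $\kappa$-edit channel (\ref{eq:channel}) on $N\ell$
qubits, put
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{E,y:\;E\ket{x}=\ket{y}}\ket{\sigma(x,y)}\ket{\varphi_E}.
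\end{equation}
This is $V\ket{x}$ with the words $y$ renamed, so it is a unit vector.

\begin{lemma}\label{lem:local}
There is a vector-valued function $\tilde\Phi$ with the following properties.

{\rm (i)} It is a sum of functions each of which depends on at most $25\kappa$
blocks of $x$.

{\rm (ii)} $\tilde\Phi(x)=\Phi(x)$ for every good $x$.

{\rm (iii)} If the channel is classically located, then for all $x$,
\[
\|\Phi(x)-\tilde\Phi(x)\|\le\Lambda:=2^\kappa\binom{N}{\le\kappa}.
\]
\end{lemma}

{\em Proof.}\/
Fix $E$, and let $E\ket{x}=\ket{y}$. The pattern of $E$ defines a valid path
$\gamma$, in which we let deletions precede adjacent insertions. Assign an
edit of $\gamma$ ending at $(i,j)$ to the block containing the position
$\max\{i,1\}$. Let $S_E$ be the union of all intervals $I$ of blocks to which
at least $|I|/12$ edits are assigned. The set $S_E$ does not depend on $x$,
and it covers the deleted positions. By the fact on intervals in
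Section~\ref{ss:pre}, $|S_E|\le24\kappa$.

A {\em detour}\/ is a path between two vertices $(i,j)$ and $(i',j')$ of
$\gamma$ that has no other vertex on $\gamma$ and is strictly cheaper than
the part of $\gamma$ between them. It shares no edge with $\gamma$. Its
{\em span}\/ is the interval $I$ of blocks that meet the positions
$\max\{i,1\},\dots,i'$. The bits $y_{j+1},\dots,y_{j'}$ are copied from $I$
or prescribed by $E$. Hence the validity of the detour and the bits it
inserts depend only on the blocks in $I$. Cutting the cheapest valid path at
its vertices on $\gamma$, we see that it arises from $\gamma$ by replacing
edge-disjoint parts by valid detours.

We claim that the span $I$ of a valid detour satisfies
\begin{equation}\label{eq:dichotomy}
I\subseteq S_E\quad\mbox{or}\quad I\subseteq R(x).
\end{equation}
Let the replaced part of $\gamma$ have $\tau$ edits. Then $1\le\tau\le\kappa$,
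these edits are assigned to $I$, and the detour has at most $\tau$ edits.
If $|I|\le12\tau$, then $I\subseteq S_E$. Assume $|I|>12\tau$. Call a block
{\em clean}\/ if the detour matches it to a piece of $y$ by consecutive
diagonal steps, and $\gamma$ matches this piece to a piece of $x$ by
consecutive diagonal steps. Apart from the two end blocks of $I$, at most
$2\tau$ blocks are not clean, since each edit of either path spoils at most
one. A clean block has an echo, whose shift is nonzero because the paths
share no edge. The shift is the difference between the values of $i-j$ on
the two paths along that piece of $y$. This difference starts at zero and
changes by one at each edit. So the left-hand side of (\ref{eq:variation})
is at most $2\tau$ for any list of clean blocks. It follows that every
subinterval of $I$ of length $\min\{|I|,12\kappa\}\ge12\tau$ is repetitive.
This proves (\ref{eq:dichotomy}).

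For a set $T$ of blocks, let $\sigma_{E,T}(x)$ be the script of the cheapest
path obtained from $\gamma$ by valid detours with spans inside $S_E\cup T$.
Put
\[
\Phi_T(x)=\sum_{E:\;E\ket{x}\ne0}\ket{\sigma_{E,T}(x)}\ket{\varphi_E},
\qquad
\Delta_T=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\Phi_U,
\qquad
\tilde\Phi=\sum_{|T|<\kappa}\Delta_T .
\]
The term of $E$ in $\Phi_T$, including the condition $E\ket{x}\ne0$, depends
only on the blocks in $S_E\cup T$. This gives (i).

We have $\Phi_T=\Phi$ when $T$ is the set of all blocks, so
$\Phi=\sum_T\Delta_T$ by M\"obius inversion. By (\ref{eq:dichotomy}),
$\Phi_T(x)=\Phi_{T\cap R(x)}(x)$. Hence $\Delta_T(x)=0$ unless
$T\subseteq R(x)$, which gives (ii).

For (iii), take two operators that do not annihilate $\ket{x}$. If their
patterns differ, their vectors $\ket{\varphi_E}$ are orthogonal. If their
patterns agree, they insert different bits, so their outputs and hence their
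scripts differ. Therefore
$\|\Phi_T(x)\|^2=\sum_{E:E\ket{x}\ne0}\|\varphi_E\|^2=\|V\ket{x}\|^2=1$.
Thus $\|\Delta_T(x)\|\le2^{|T|}$, and (iii) follows.
\enproof

\section{Concatenation with Quotient Codes\label{ss:concat}}

A short register must reach the receiver intact, and for it we can afford a
constant rate. We use the indexing method of \cite{HS,LTY}, and give a proof
for our model of channels.

\begin{lemma}\label{lem:guard}
Any $K$ qubits can be encoded into $O(K+\kappa)$ qubits by a polynomial code
with the following property. For every operator $E$ of $\kappa$ edits,
encoding, applying $E$ and decoding isometrically maps $\ket{\psi}$ to
$\ket{\psi}\ket{\chi_E}$, where $\ket{\chi_E}$ does not depend on $\psi$.
\end{lemma}

{\em Proof.}\/
Take the code of Proposition~\ref{pr:css}(a) with $M\ge4\kappa/\delta$, and
the string of (b) with $\theta_i\in\bits^{a-1}$, where $a\ge2$ is a constant.
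Replace the $i$-th qubit $\ket{b_i}$ by $\ket{0^a1\theta_i1b_i1}$. Call any
word $0^a1\theta1b1$ with $\theta\in\bits^{a-1}$ and $b\in\bits$ a
{\em frame}. The decoder lists the frames in the received word, and finds a
longest common subsequence of their $\theta$-parts and
$\theta_1\cdots\theta_M$. It swaps the data bit of the frame matched to $i$
with the $i$-th of $M$ fresh zeros. This changes neither the positions of
the frames nor their $\theta$-parts, so it can be done reversibly.

The operator $E$ damages at most $\kappa$ frames and creates at most $\kappa$
others. Split it into terms according to the data bits of the damaged frames.
In each term, the matching is independent of the remaining data bits.
It has at least $M-\kappa$ pairs. At most $\kappa$ of them use created
frames, and at most $\delta M/2$ give an intact frame a wrong index. Hence
each term acts as the identity on all but $2\kappa+\delta M/2\le\delta M$
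qubits, and the CSS decoder corrects it.
\enproof

Let $H$ be a parity-check matrix of a code $C$. Adding $sH$ with a uniformly
random $s$ to a word $c$ gives a random member of the coset $c+C^\perp$.
This is the encoding of a quotient code~\cite{Hamada}. Performed in
superposition, it corrects the phase errors that $C$ corrects as bit errors.
We chain several such encodings.

A {\em scrambler}\/ takes a message $m\in\bits^n$ and binary seeds
$s=(s_0,\dots,s_J)$, and computes tables
\begin{equation}\label{eq:tables}
z_j=c_j(m,s_0,\dots,s_{j-1})+s_jH_j,\qquad j=1,\dots,J,
\end{equation}
where the functions $c_j$ need not be linear. It outputs a word
$x\in\bits^{N\ell}$ and a string $\rho$ of fixed length, the
{\em remainder}. We require the following.

\begin{itemize}
\item[(S1)] The computation takes polynomial time, and $m$ can be recovered
from $(x,\rho,s)$ in polynomial time.
\item[(S2)] Each block of $x$ is determined by a decision tree that reads,
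adaptively, at most $t_j$ cells of $z_j$ for each $j$, and nothing else.
\item[(S3)] $H_j$ is the matrix of Lemma~\ref{lem:goppa} for the weight
$25\kappa t_j$.
\end{itemize}

Take a scrambler and a polynomial-time sketch $w$ for $\kappa$ edits on
$\bits^{N\ell}$. Let $\eta_0$ be the failure probability of the sketch.
Let $A$ bound the number of words within $2\kappa$ edits of any given word,
and put
\[
\eta_1=A\max_{x\ne x'}\Pr_\omega[w(x,\omega)=w(x',\omega)],\qquad
\eta_2=\max_m\Pr_s[x\mbox{ is not good}].
\]

\begin{proposition}\label{pr:concat}
Let $K$ be the total length of $s,\rho,\omega$ and $w$. There is a polynomial
code of length $N\ell+O(K+k)$ for $n$ qubits with the following properties.

{\rm (i)} Its error for classically located $k$-edit channels is at most
\[
\big(\sqrt{\eta_0}+\sqrt{\eta_0+\eta_1}+\Lambda\sqrt{\eta_2}\big)^2 .
\]

{\rm (ii)} If $\eta_0=\eta_2=0$, its error is zero for all $k$-edit channels.
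\end{proposition}

{\em Proof.}\/
Up to normalization, the encoder maps
\[
\ket{m}\mapsto\sum_{s,\omega}\ket{x}\ket{s,\omega,\rho,w(x,\omega)},
\]
which is possible by (S1). It encodes the second register by
Lemma~\ref{lem:guard}, and sends it after the first.

The receiver cuts the received word after $N\ell$ qubits. At most $k$ qubits
fall on the wrong side of the cut. Summing over their values, we can write
an operator of $k$ edits as a sum of tensor products of two operators of
$\kappa$ edits, whose patterns are determined by the original pattern. The
receiver decodes the second part by Lemma~\ref{lem:guard}. The net effect is
the identity on the second register and a $\kappa$-edit channel $V$ on the
first, with the vectors $\ket{\chi_E}$ counted as part of the environment.
If the original channel is classically located, so is $V$.

Let the input be $\sum_m\ket{\psi_m}\ket{m}$, where the $\ket{\psi_m}$ belong
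to the reference system. With $\Omega$ denoting the number of pairs
$(s,\omega)$, the state is now
\[
\Psi=\Omega^{-1/2}\sum_{m,s,\omega}
\ket{\psi_m}\ket{s,\omega,\rho,w}\,V\ket{x}.
\]
On the basis states for which recovery from the sketch succeeds, the map
\[
(s,\omega,\rho,w,y)\mapsto(m,s,\omega,\sigma(x,y))
\]
and its inverse are computable in polynomial time. The receiver applies a
circuit $U$ for this map. If the sketch never fails, $U\Psi$ equals
\[
\Theta=\Omega^{-1/2}\sum_{m,s,\omega}\ket{\psi_m}\ket{m,s,\omega}\,\Phi(x).
\]

In general, expand $V\ket{x}$ over the words $y$, and let $\Psi'$ and
$\Theta'$ collect the terms for which recovery does not return $x$. Then
$U(\Psi-\Psi')=\Theta-\Theta'$. Since $V\ket{x}$ does not depend on $\omega$,
we have $\|\Theta'\|^2\le\eta_0$. For the same reason, the terms with $m=m'$
contribute at most $\eta_0$ to $\|\Psi'\|^2$. For fixed $s$, a term with
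$m\ne m'$ vanishes unless the remainders agree, the words $x,x'$ are within
$2\kappa$ edits, and the sketches agree. Equal remainders imply $x\ne x'$ by
(S1), so each $m$ has at most $A$ partners $m'$ satisfying the first two
conditions. The sum of $\|\psi_m\|\|\psi_{m'}\|$ over these pairs is
therefore at most $A$. After averaging over $\omega$, these terms contribute
at most $\eta_1$. Thus
\[
\|U\Psi-\Theta\|\le\sqrt{\eta_0}+\sqrt{\eta_0+\eta_1}.
\]
Let $\tilde\Theta$ be $\Theta$ with $\tilde\Phi$ in place of $\Phi$.
By Lemma~\ref{lem:local}, $\|\Theta-\tilde\Theta\|\le\Lambda\sqrt{\eta_2}$ in
case (i), and $U\Psi=\Theta=\tilde\Theta$ in case (ii). It remains to give a
unitary that maps $\tilde\Theta$ to the tensor product of the input state and
another vector.

By (S2), a function of $25\kappa$ blocks of $x$ is a linear combination of
indicators of leaves of a decision tree, each involving at most
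$25\kappa t_j$ cells of $z_j$. Expanding these indicators, we obtain
\[
\tilde\Phi(x)=\sum_{e}(-1)^{e_1\cdot z_1+\dots+e_J\cdot z_J}\ket{\zeta_e},
\]
where each $e_j$ has weight at most $25\kappa t_j$ and the vectors
$\ket{\zeta_e}$ do not depend on $(m,s)$. Consider a single $e$. By
(\ref{eq:tables}), the seed $s_J$ enters only through the sign
$(-1)^{s_J\cdot e_JH_J\transp}$. Hence Hadamard gates turn its register into
$\ket{e_JH_J\transp}$. By (S3), the receiver can compute $e_J$ from this
register and cancel the sign $(-1)^{e_J\cdot c_J(m,s_0,\dots,s_{J-1})}$.
Now $s_{J-1}$ enters only through $z_{J-1}$, and he repeats the procedure for
$j=J-1,\dots,1$. In the end, no sign depends on $m$, and the input state
factors out. The circuit does not depend on $e$, so the same holds for the
sum over $e$.
\enproof

\section{Scramblers without Bad Outputs\label{ss:exact}}

For zero error, the output must be good for every seed. We cannot discard
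the bad seeds, since they depend on the message. We can, however, repair the
word using information that depends on the message in any way, provided
this information first passes through a quotient code. The first repair is a
variant of the linked list in sequence replacement~\cite{WI}.

\begin{lemma}\label{lem:repair}
Let $N=\lceil n/\ell\rceil$ and $\Gamma\subseteq\bits^\ell$. Suppose we have
injections
\[
\iota:\bits^b\to\Gamma,\qquad
\iota':(\bits^\ell\setminus\Gamma)\times\{0,\dots,N\}\to\bits^b .
\]
Assume that they, their inverses, and membership in $\Gamma$ are computable
in polynomial time. Then there is a scrambler with two tables of $N$ cells,
with $t_1=t_2=1$ and with a remainder of $\lceil\log(N+1)\rceil$ bits, whose
output blocks always lie in $\Gamma$.
\end{lemma}

{\em Proof.}\/
Let $c_1$ be $m$ padded with zeros, in cells of $\ell$ bits. If the $i$-th
cell $z_{1,i}$ of $z_1$ is in $\Gamma$, put $c_{2,i}=0^b$, and output
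$z_{1,i}$ as the $i$-th block. Otherwise put $c_{2,i}=\iota'(z_{1,i},i')$,
where $i'$ is the next index of this kind or $0$ if there is none, and output
$\iota(z_{2,i})$. The remainder is the first index of this kind, or $0$.
Knowing $s_2$, we can follow the list and restore $z_1$. Knowing $s_1$, we
then obtain $m$.
\enproof

The second repair makes many symbols distinct, while each of them depends on
few cells. We sample an injection by the recursive splitting of Granboulan
and Pornin~\cite{GP}, and store data in the random choices as in bits-back
coding~\cite{FH}.

\begin{lemma}\label{lem:distinct}
Let $q\ge4\nu^2$ be a power of two. From an integer $0\le\xi<q^{2\nu}$, we can
compute $O(\log^2q)$ tables of the form (\ref{eq:tables}), with $\xi$ in place
of $m$, a remainder of $O(\log^2q)$ bits, and $\nu$ distinct words of
$2\log q$ bits. Each table has at most $q^2$ cells of $\log q$ bits. Each of
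the $\nu$ words is determined by adaptively reading at most one cell of each
table. The words, the remainder and the seeds determine $\xi$. Both
directions take time polynomial in $q$ and the lengths of the seeds.
\end{lemma}

{\em Proof.}\/
We first describe how to draw distinct
$f_1,\dots,f_\nu\in\bits^{\log q}$ uniformly. For a proper prefix $v$, list in
increasing order the indices $i$ for which $f_i$ begins with $v$. Let $n_v$
be their number, and let $b_v\in\bits^{n_v}$ consist of the next bits of
these $f_i$. We treat the prefixes in order of length. If $n_v>0$, draw the
number of ones in $b_v$. It equals $o$ with probability
\[
\binom{Q}{o}\binom{Q}{n_v-o}\Big/\binom{2Q}{n_v},\qquad Q=q2^{-|v|-1}.
\]
Given this number, $b_v$ is uniform. Halve its range of coordinates
repeatedly, and for each range of two or more coordinates, draw the number of
ones in the left half. This law is also hypergeometric, and is determined by
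the length of the range and its number of ones.

The draws with the same $|v|$ and the same depth of halving are independent
given the earlier draws. They form a {\em round}. There are
$J'=O(\log^2q)$ rounds. Each has at most $\nu$ draws, and each draw has at
most $\nu+1$ outcomes. We give each round a table, with one cell for each
$v$ and each node at that depth of the halving tree.

Suppose we know $n_v$ and the rank of $i$ in the list of $v$. Following the
ranges that contain this rank, we use at most one draw per round. We learn
the next bit of $f_i$, the number of ones before it in $b_v$, and the number
of ones in $b_v$. These give the size and the rank for the next prefix.
Thus $f_i$ is determined by at most one draw per round, and the law of each
of these draws is determined by the preceding ones.

We now let the tables make the draws. For a draw with law $p$, fix by some
rule nonnegative integers $q(o)\le p(o)(q+\nu+1)$ with sum $q$. This is
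possible, since the integer parts of these bounds sum to at least $q$.
Identify the $q$ values of a cell with the pairs of an outcome $o$ and a
residue in $\{0,\dots,q(o)-1\}$.

We maintain an integer $\xi<\Xi$, starting with $\Xi=q^{2\nu}$. In a round
with $\nu'$ draws, write the lowest $\nu'$ digits of $\xi$ to the base $q$ in
the cells of $c_j$ that belong to these draws, and zeros elsewhere. Read the
outcomes and the residues from the same cells of $z_j$. The new $\xi$ encodes
$\lfloor\xi/q^{\nu'}\rfloor$ and the residues in mixed radix, and the new
bound is $\lceil\Xi/q^{\nu'}\rceil\prod q(o)$.

Let $\Pi$ be the product of the probabilities $p(o)$ of all outcomes so far.
It is the probability of a nonempty set of injections, so $\Pi\ge q^{-\nu}$.
We claim that $\Xi\le4^jq^{2\nu}\Pi$ after $j$ rounds. Rounding up costs a
factor of at most 2 in this bound, because $q^{\nu'}\le q^{2\nu}\Pi$.
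Replacing each $q(o)/q$ by $p(o)$ costs a factor of at most
$(1+(\nu+1)/q)^\nu\le2$. The claim follows by induction.

At the end, $\Pi^{-1}=q(q-1)\cdots(q-\nu+1)\ge q^\nu/2$, so
$\Xi\le2\cdot4^{J'}q^\nu$. Put the lowest $\nu$ digits of $\xi$ in one more
$c_j$, and let the other $2J'+1$ bits be the remainder. The $i$-th output
word is $f_i$ followed by the $i$-th cell of this last table $z_j$.

The output, the remainder and the last seed give the final $\xi$. The $f_i$
give all outcomes. Outcomes and residues give the cells that were read, and
subtracting $s_jH_j$ gives the digits. So the rounds can be undone one by one.
\enproof

An edit can shift the word by any number of bits. Hence the distinct symbols
must be put at places that are recognizable from the content alone.

\begin{lemma}\label{lem:noecho}
For all large $n$, there is a scrambler whose output never has an echo, such
that $N\ell-n=O(\log^2n)$ and the seeds and the remainder have
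$O(k\log^4n)$ bits in total.
\end{lemma}

{\em Proof.}\/
Let $q$ be the least power of two with $q\ge4n^2$, and $\lambda$ the least
power of two with $\lambda\ge256\log q$. Put $a=\log\lambda+1$. By the union
bound, at least $2^{\lambda-a-3}=2^\lambda/(16\lambda)$ words of length
$\lambda$ have the form $0^a1u1$ with no $0^a$ in $u$. Call the first
$2^\lambda/(16\lambda)$ of them {\em anchors}. They can be listed in
polynomial time, and their occurrences never overlap. The index of an anchor
in the list has at least $\lambda/2\ge128\log q$ bits. We regard its first
$128\log q$ bits as 64 {\em fields}\/ of $2\log q$ bits.

Put $\ell=2\lambda^2$, and divide a block into $\lambda$ segments of
$2\lambda$ bits. A segment is {\em marked}\/ if an anchor starts in its first
half. For a uniformly random segment, this has probability exactly $1/16$.
Let $\Gamma$ consist of the blocks with at least $\lambda/32$ marked segments.
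By the Chernoff bound, its complement has density at most
$e^{-\lambda/128}\le q^{-2}$. All segments can be listed, and the number of
members of $\Gamma$ with given initial segments is a binomial sum. So we can
rank and unrank in $\Gamma$ and in its complement in polynomial time. Thus
Lemma~\ref{lem:repair} applies with $b=\ell-1$. Let $x^\circ$ be its output.

In each block of $x^\circ$, at least $\lambda/32$ and at most $2\lambda$
anchors start. Select $2\lambda$ of their fields, namely the first field of
every anchor and then the earliest other fields. In all, we select
$\nu=2\lambda N\le n$ fields. Apply Lemma~\ref{lem:distinct} to their contents
with new seeds, and write the $\nu$ distinct words back into these fields.
Let $x$ be the result.

Anchors have been replaced by anchors, so their positions are the same in $x$
and $x^\circ$. Hence both repairs can be undone, which is (S1). The anchors
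occurring in $x$ are distinct, and every block contains one. So no block has
an echo.

A block of $x$ is determined by three blocks of $x^\circ$ and at most
$4\lambda$ of the new fields. Thus (S2) holds with $t_1=t_2=3$ and
$t_j=4\lambda$ for $j>2$, and we choose all $H_j$ accordingly. By
Lemma~\ref{lem:goppa}, each seed has $O(k\log^2n)$ bits. There are
$O(\log^2n)$ tables, and the remainder has $O(\log^2 n)$ bits.
\enproof

\section{Polynomial Construction of Codes\label{ss:main}}

We can now assemble the codes. In the first of them, every mask of
Section~\ref{ss:ens} occurs in the superposition. Almost all masks leave
fewer than $\kappa$ blocks in repetitive intervals, and the Goppa code
corrects the phase errors on these blocks along with those near the edits.

\begin{theorem}\label{th:main}
For $1\le k\le n/2$, there are polynomial codes that encode $n$ qubits into
qubits with the following parameters.

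{\rm (i)} For any constant $c$: redundancy $O(k\log(n/k))$, and error at most
$n^{-c}$ for classically located $k$-edit channels.

{\rm (ii)} Redundancy $O(k\log^4n)$, and zero error for all $k$-edit channels.

{\rm (iii)} For fixed $k$ and $n\ge2^k$: redundancy $O(k\log n)$, and zero
error for all $k$-edit channels.
\end{theorem}

\begin{corollary}\label{coro:main}
For small $\epsilon>0$, the highest rate of polynomial qubit codes that
correct a fraction $\epsilon$ of classically located edits with vanishing
error is $1-\Theta(\epsilon\log(1/\epsilon))$.
\end{corollary}

{\em Remarks.}\/
The implied constant depends only on $c$ in (i), and is absolute in (ii) and
(iii). The degree of the polynomial bounding the complexity is independent of
$k$ in (i) and (ii), and is $O(k)$ in (iii). Clifford and Toffoli gates
suffice, so no approximation of gates is involved. We have not tried to make
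the constants or the degrees small.

{\em Proof.}\/
For bounded $n$, Lemma~\ref{lem:guard} is enough, so let $n$ be large.

(i) Put $\ell=c'L$, $N=\lceil n/\ell\rceil$ and $\mu=c''kL$, with integers
$c',c''$ to be chosen. The scrambler has one table. Its seed
$s_0=(\alpha,\beta)$ specifies a mask, $c_1$ is the sum of the padded message
and the mask, and $x=z_1$. The cells are the blocks, $t_1=1$, and the
remainder is empty. As the sketch, take that of
Proposition~\ref{pr:sketch}(b) with $\eta_0\le n^{-c-1}$, extended by
$x(\alpha')$ for an independent seed $\alpha'\in\F_{2^\mu}$.

The factor $\Lambda^2\,32^{13\kappa}\binom{N}{\le13\kappa}$ is $2^{O(kL)}$
with a constant independent of $c'$ and $c''$, since $N\le n$.
By Lemma~\ref{lem:good},
\[
\Lambda^2\eta_2\le2^{O(kL)}\big(2^{-c'kL/4}+N\ell\,2^{-c''kL}\big).
\]
For fixed $c'$, we have $A=2^{O(kL)}$, and $\eta_1\le AN\ell\,2^{-c''kL}$
because the ensemble is nearly balanced. Choose first $c'$ and then $c''$ so
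large that both bounds are at most $2^{-(c+1)kL}\le n^{-c-1}$.
Proposition~\ref{pr:concat}(i) then gives error at most
$12n^{-c-1}\le n^{-c}$. The seed $s_1$ has $O(kL)$ bits by
Lemma~\ref{lem:goppa}. The same is true of $s_0$, the sketch and the padding.

(ii) Apply Proposition~\ref{pr:concat}(ii) to the scrambler of
Lemma~\ref{lem:noecho} and the sketch of Proposition~\ref{pr:sketch}(a).

(iii) Put $b=24k+\lceil\log24k\rceil+\lceil\log(n+1)\rceil$ and
$\ell=b+24k+1$. Let $\Gamma$ be the set of blocks that have no period
$d\le24k$. A block outside $\Gamma$ is described by its least period and its
first $24k$ bits, which gives $\iota'$. Put $\iota(z)=z0^{24k}1$, and use
Lemma~\ref{lem:repair}. The shifts in (\ref{eq:variation}) have absolute
value at most $24k$, and an echo at such a shift would give the block that
period. Hence $R(x)$ is always empty. The seeds have
$O(k(k+\log n))=O(k\log n)$ bits.

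For the sketch, regard words as integers. Let $\pi$ be the least prime that
divides no difference $x-x'$, where $x'\ne x$ is a word of the same length
within $2\kappa$ edits. There are $n^{O(k)}$ differences, each with at most
$N\ell$ prime factors, so $\pi\le n^{O(k)}$. The pair $(\pi,x\bmod\pi)$ is a
sketch of size $O(k\log n)$, and recovery by exhaustive search never fails.
Proposition~\ref{pr:concat}(ii) applies.

For the corollary, take $k=\lceil2\epsilon n\rceil$ in (i). For small
$\epsilon$, the length is at most $2n$, so a fraction $\epsilon$ of edits is
corrected. The converse is Proposition~\ref{pr:lower}.
\enproof

In comparison, the constructions with indices or
markers~\cite{LTY,MH,Hagiwara,SNN} lose at least of the order of
$\sqrt\epsilon$ in rate. They have zero error, and within that criterion,
part (ii) improves on the order $\sqrt{kn}$ whenever $k=o(n/\log^8n)$.
For a single deletion or insertion, part (iii) replaces $\sqrt n$ by $\log n$.

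\section{Summary and Remarks\label{ss:sum}}

We have constructed qubit codes for $k$ insertions and deletions with
polynomial encoding and decoding. Their redundancy has the optimal order if
an inverse polynomial error is allowed, and is within a polylogarithmic
factor of it with zero error. Three remarks are in order.

(I) Two questions are not settled here. We do not know whether zero error and
redundancy $O(k\log(n/k))$ can be attained together by polynomial codes for
growing $k$. Also, Theorem~\ref{th:main}(i) is proved only for classically
located channels, because Lemma~\ref{lem:local}(iii) uses the orthogonality
of patterns. Parts (ii) and (iii) of the theorem have no such restriction.

(II) Appending a protected sketch, and masking a word to remove repetitions,
are classical techniques~\cite{CJLW,Haeupler}. Decoding bits coherently and
then decoupling the environment is familiar from \cite{Devetak}, and hidden
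seeds were used against adversarial quantum noise in \cite{LS}. The new
ingredients are Lemma~\ref{lem:local}, which turns the edit script into phase
errors of small weight, and the chains of quotient codes in
Sections~\ref{ss:concat} and \ref{ss:exact}, which impose a global nonlinear
constraint on the codewords without spoiling exact phase correction.

(III) In a conjugate code pair, one linear code corrects bit errors and the
other corrects phase errors. In our codes, a nonlinear sketch takes the first
role, and the codes with parity-check matrices $H_j$ take the second. No
condition of duality between them is needed, because the sketch is computed
after scrambling and is erased before the phases are corrected.

\end{document}
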